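# The Talbot time as the exact speed limit for universal stroboscopic stabilization in a shaken optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodically shaking an optical lattice can hold a non-stationary state of a Bose-Einstein condensate in place at stroboscopic times, and numerical optimization has suggested that this requires a minimum period. In this work, we determine the shortest period that suffices for all states. It is the Talbot time, at every lattice depth. At this period, modulating the lattice phase alone realizes any finite Hermitian matrix exactly, up to a small scale factor and an offset, as the Floquet Hamiltonian of an isolated subspace arbitrarily close to a prescribed one. In particular, a single control stabilizes all states of a finite-dimensional subspace for an unlimited number of periods. Conversely, at any period that is not a multiple of the Talbot time, the best fidelity for a Gaussian state is at most 1/2 in the limit of strong squeezing, whatever the control.

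## I. Introduction

Periodic driving gives a quantum simulator access to Hamiltonians and stationary states that its static ingredients do not provide [1]. A condensate in a one-dimensional optical lattice is a convenient setting, since the lattice position alone can be used to prepare a wide range of momentum superpositions [2].

Arrouas *et al.* [3] used this control to return a state to itself after each modulation period. They obtained controls from symmetry or by numerical optimization, and demonstrated stabilization over ten periods. For a squeezed Gaussian state they found numerically a minimum period close to the oscillation period $T_0$ in a lattice well. They left open the characterization of this speed limit and the stabilization of a degenerate Floquet subspace.

Numerical optimization has since been extended to gates on momentum qudits [4]. The closest work to ours is that of Ronco *et al.* [5], who modulate both depth and phase at quantum resonances, including the Talbot period. They program nearest-neighbor couplings in momentum space at first order, as in Bragg lattices [6], and gain partial control of second neighbors numerically. Second-order Bragg transitions have also been used to create such couplings [7]. On the mathematical side, the planar rotor is approximately controllable when the time is unrestricted [8], and transfer times have been bounded for its finite truncations with unbounded controls [9]. These results give neither stabilization for all times nor the period it requires.

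Here we solve the subspace problem and find the worst-case speed limit exactly. We work in the full Hilbert space, at fixed depth, with the phase as the only control. The construction prescribes on-site energies and couplings of every range.

After introducing the model, we derive a control-independent bound for squeezed states. We then show that the period singled out by this bound suffices for arbitrary states, subspaces and effective Hamiltonians. Two technical steps are given in the appendices.

## II. Lattice model and figures of merit

### A. Shaken lattice

As in Ref. [3], we consider non-interacting atoms at zero quasi-momentum. The Hilbert space $\mathcal H$ is spanned by the plane waves $|\ell\rangle$, $\ell\in\mathbb Z$. Energies are in units of $E_L=\hbar^2k_L^2/2m$, where $k_L$ is the lattice wavenumber, and times are in units of $\hbar/E_L$. At a fixed depth $s>0$,

$$H(t)=p^2-\frac s2\cos(x+\varphi(t))=p^2+u(t)e^{ix}+\bar u(t)e^{-ix},\tag{1}$$

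with $u=-ge^{i\varphi}$ and $g=s/4$. A *phase control* has $|u|=g$. We also use *relaxed controls*, which are measurable functions with $|u|\le g$ and correspond to lowering the depth as well.

We write the propagator as $U_u(t)=e^{-ip^2t}W_u(t)$, where $i\partial_tW_u=V_uW_u$ and

$$V_u(t)=\sum_\ell u(t)e^{i(2\ell+1)t}|\ell+1\rangle\langle\ell|+\text{h.c.},\qquad \|V_u\|\le2g.\tag{2}$$

Free evolution returns to the identity at the Talbot time $t=2\pi$ [10]. In physical units this is $h/E_L$, about 123 μs in the experiment of Ref. [3].

A phase control cannot switch the lattice off. Averaging the lattice out by fast shaking only makes $U_u(2\pi)$ close to the identity, and the residual errors can add up over many periods.

### B. Minimum period

The fidelity after one period tends to 1 trivially as $T\to0$. For a $T$-periodic control with Floquet operator $U=U_u(T)$, we therefore use

$$\mathcal F_\infty(\psi)=\inf_{n\ge1}|\langle\psi|U^n|\psi\rangle|^2 .\tag{3}$$

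Let $T_\epsilon(\psi)$ be the infimum of the periods of phase controls with $\mathcal F_\infty(\psi)\ge1-\epsilon$. The speed limit of the state is $T^\star(\psi)=\sup_{\epsilon>0}T_\epsilon(\psi)$.

### C. Comparison of two evolutions

For relaxed controls $u$ and $v$, let $A(t)=\int_0^t(V_u-V_v)\,dt'$. Its only nonzero matrix elements are

$$A_\ell(t)=\langle\ell+1|A(t)|\ell\rangle=\int_0^t(u-v)(t')\,e^{i(2\ell+1)t'}dt'$$

and their conjugates. Integrating Duhamel's formula by parts gives

$$W_u(t)-W_v(t)=-iA(t)W_v(t)-\int_0^tW_u(t)W_u^\dagger(t')\,[V_uA-AV_v](t')\,W_v(t')\,dt'.\tag{4}$$

In particular,

$$\|W_u(t)-W_v(t)\|\le2(1+4gt)\sup_{\ell,\;t'\le t}|A_\ell(t')|.\tag{5}$$

Now take $v=0$. The functions $e^{i(2\ell+1)t}/\sqrt\pi$ form an orthonormal basis of $L^2(0,\pi)$ and change sign under $t\to t+\pi$. Folding $[0,t]$ onto $[0,\pi]$ and using Parseval's identity yields

$$\sum_\ell|A_\ell(t)|^2\le\pi\lceil t/\pi\rceil g^2t\le g^2t(t+\pi).\tag{6}$$

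A lattice of bounded depth thus has a finite amount of resonant coupling to share among all momenta.

If a normalized state $\psi$ has largest momentum population $q$, then $\|A(t)\psi\|\le2g\sqrt{qt(t+\pi)}$. Equation (4) then gives

$$\|(W_u(t)-1)\psi\|\le\frac s2\Big(1+\frac{st}3\Big)\sqrt{q\,t(t+\pi)}.\tag{7}$$

Equations (4) and (6) also show that $W_u(t)-1$ is Hilbert-Schmidt. The spectrum of $U_u(2\pi)$ is therefore discrete away from 1. Compactness arguments of this kind are classical for driven systems with growing level spacings [11].

## III. Speed limit for squeezed states

We take as a case study the squeezed Gaussian states $\psi_\xi$ of Ref. [3], with amplitudes $c_\ell\propto e^{-\xi^2\ell^2/\sqrt s}$ and populations $P_\ell=|c_\ell|^2$. By Poisson summation, the largest population satisfies

$$q=P_0\le\sqrt{2/\pi}\;\xi\,s^{-1/4}.$$

We first show that a minimum period exists.

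**Proposition 1.** *If $T^\star(\psi)=0$, then $\psi$ is an eigenstate of a static lattice of depth at most $s$. Consequently $T^\star(\psi_\xi)>0$ for all $\xi,s>0$.*

*Proof.* Take controls $u_j$ with periods $T_j\to0$ and $\mathcal F_\infty(\psi)\to1$. Along a subsequence, their mean values converge to a constant $v$ with $|v|\le g$. For the pair $(u_j,v)$, each $A_\ell(t)$ tends to zero and $\|A(t)\|\le4gt$. Hence $A(t)\to0$ strongly.

By Eq. (4) and dominated convergence, $W_{u_j}(t)\psi\to W_v(t)\psi$. The $W_{u_j}$ are uniformly Lipschitz in time, so choosing $n_jT_j\to t$ gives $|\langle\psi|U_v(t)|\psi\rangle|=1$ for every $t$. Thus $\psi$ is an eigenstate of the static Hamiltonian with $u=v$.

For $\psi_\xi$, this would make $\ell^2+vc_{\ell-1}/c_\ell+\bar vc_{\ell+1}/c_\ell$ independent of $\ell$. The first ratio grows exponentially as $\ell\to+\infty$, which forces $v=0$. Then $\ell^2$ would be constant, a contradiction. ∎

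The next bound holds even if the depth is modulated and the control is not periodic.

**Theorem 1.** *For every relaxed control and every $t>0$ that is not a multiple of $2\pi$,*

$$|\langle\psi_\xi|U_u(t)|\psi_\xi\rangle|\le\sqrt{\frac{1+q\,\kappa(t)}2}+q+\frac s2\Big(1+\frac{st}3\Big)\sqrt{q\,t(t+\pi)},\tag{8}$$

*where $\kappa(t)=|\cot t|$ if $\cos t>0$, and $\kappa(t)=0$ otherwise.*

*Proof.* By Eq. (7), it suffices to bound the free return amplitude $S=\sum_\ell P_\ell e^{-i\ell^2t}$. The distribution is unimodal, so $\sum_\ell|P_{\ell+1}-P_\ell|=2q$. Pairing neighboring terms and applying the Cauchy-Schwarz inequality gives

$$|S|\le q+\sum_\ell P_\ell\Big|\cos\frac{(2\ell+1)t}2\Big|\le q+\sqrt{\frac{1+\vartheta(t)\cos t}2},\qquad\vartheta(t)=\sum_\ell P_\ell e^{2i\ell t}.$$

Poisson summation shows that $\vartheta\ge0$, and summation by parts gives $|1-e^{2it}|\,\vartheta\le2q$. Hence $\vartheta\cos t\le q\kappa(t)$. ∎

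Fix $0<\delta<\pi/2$. Every period $T\le2\pi-\delta$ has a multiple in $[\pi/2,2\pi-\delta]$. On this interval, the right-hand side of Eq. (8) tends uniformly to $1/\sqrt2$ as $\xi\to0$. It follows that

$$\liminf_{\xi\to0}T_\epsilon(\psi_\xi)\ge2\pi\qquad\text{for every }0<\epsilon<1/2.\tag{9}$$

Physically, a strongly squeezed state occupies too many momenta for the lattice to rephase them. It must wait for the free revival.

## IV. A generic stabilization scheme at the Talbot period

The bound (9) is attained, and the same period allows much more than the stabilization of one state.

**Theorem 2.** *Let $s>0$ and $\epsilon>0$. Let $\mathcal S\subset\mathcal H$ be a finite-dimensional subspace and $K$ a Hermitian operator on $\mathcal S$. For every sufficiently small $\gamma>0$, there exist a continuous $2\pi$-periodic phase $\varphi(t)$, a real number $\theta$, and an isometry $J:\mathcal S\to\mathcal H$ such that the Floquet operator satisfies*

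$$UJ=J\,e^{-i(\theta+\gamma K)},\qquad\|J\psi-\psi\|\le\epsilon\|\psi\|\quad(\psi\in\mathcal S).\tag{10}$$

*The spectrum of $U$ on $(J\mathcal S)^\perp$ is at distance at least $\gamma/2$ from its spectrum on $J\mathcal S$.*

For $K=0$, the space $J\mathcal S$ is an isolated and exactly degenerate Floquet eigenspace. Every unit vector $\psi\in\mathcal S$ is within $\epsilon$ of it. Hence $|\langle\psi|U^n|\psi\rangle|\ge1-2\epsilon^2$ for all $n$, with the same control for all $\psi$. Combining this with Sec. III gives the speed limit.

**Corollary.** *For every depth $s>0$ and every $0<\epsilon<1/2$,*

$$\sup_\psi T^\star(\psi)=\sup_\psi T_\epsilon(\psi)=\lim_{\xi\to0}T_\epsilon(\psi_\xi)=2\pi.\tag{11}$$

*The Floquet eigenstates generated by phase controls of period $T$ are dense in the unit sphere if and only if $T$ is a multiple of $2\pi$.*

For the last statement, a $2\pi$-periodic control is also $2\pi n$-periodic. At any other period, density would contradict Eq. (8) at $t=T$ for small $\xi$.

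We prove Theorem 2 in four steps. The first three use weak relaxed controls, and the last converts them into a phase modulation. The use of leading terms in a power series follows a standard strategy of nonlinear control [12].

### A. Effective Hamiltonian on a momentum window

It suffices to treat $\mathcal S=\mathcal H_L=\mathrm{span}\{|\ell\rangle:|\ell|\le L\}$. Indeed, for a general $\mathcal S$ and large $L$, there is an isometry $Y:\mathcal S\to\mathcal H_L$ within $\epsilon/2$ of the inclusion. One applies the result on $\mathcal H_L$, with accuracy $\epsilon/2$, to

$$YKY^\dagger+(\|K\|+1)(1-YY^\dagger),$$

and composes the resulting isometry with $Y$.

Let $\iota$ be the inclusion of $\mathcal H_L$ in $\mathcal H$, and set

$$N=2L+1,\qquad r=2L+3,\qquad I_k=\{-L-k,\dots,L\}.$$

Consider a control $\eta u$, where $\eta$ is small and $u=\sum_nu_ne^{-int}$ is a finite sum of tones with integer frequencies. The quasi-energy operator [13]

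$$\mathbf H=-i\partial_t+\eta V_u$$

acts on $2\pi$-periodic functions with values in $\mathcal H$, with the time-averaged $L^2$ norm. Each eigenvector of $U$ with eigenvalue $e^{-2\pi iE}$ gives an eigenfunction of $\mathbf H$ with eigenvalue $E$.

Let $\mathbf P$ be the time average, whose range is $\mathcal H$, and let $\mathbf Q=1-\mathbf P$. For small $E$ and $\eta$, the resolvent $G=(E-\mathbf{QHQ})^{-1}\mathbf Q$ is uniformly bounded. The Feshbach operator [14] is

$$F=\eta\mathbf PV_u\mathbf P+\eta^2\mathbf PV_uGV_u\mathbf P=\sum_{j\ge1}\eta^j\,\mathbf PV_u(R_EV_u)^{j-1}\mathbf P,\tag{12}$$

where $R_E=(E+i\partial_t)^{-1}\mathbf Q$. It is Hermitian, and the series converges in norm.

The $j$-th term changes $\ell$ by at most $j$, and by an amount of the same parity as $j$. For $E=O(\eta^2)$ and $k\ge1$, we therefore have

$$\langle\ell+k|F|\ell\rangle=\eta^kM_{k,\ell}+O(\eta^{k+2}),\qquad\langle\ell|F|\ell\rangle=\eta^2d_\ell+O(\eta^4).$$

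The coefficients are the multiphoton amplitudes and the light shifts:

$$M_{k,\ell}=\sum\frac{u_{n_1}\cdots u_{n_k}}{D_1\cdots D_{k-1}},\qquad D_j=n_1+\dots+n_j-j(2\ell+j),\tag{13}$$

$$d_\ell=\sum_n|u_n|^2\Big[\frac1{n-2\ell-1}-\frac1{n-2\ell+1}\Big].\tag{14}$$

The sum (13) runs over sequences with $D_k=0$ and $D_j\ne0$ for $j<k$. In Eq. (14), fractions with zero denominator are omitted. The case $M_{1,\ell}=u_{2\ell+1}$ is the Bragg relation used in Refs. [5,6].

### B. Independent control of all matrix elements

**Lemma 1.** *There exist a family of controls $u_z$ with a fixed finite set of frequencies, analytic in real parameters $z$, and a number $\lambda>0$, such that the system*

$$M_{k,\ell}=0\quad(1\le k\le r,\ \ell\in I_k),\qquad d_\ell=\lambda\quad(|\ell|\le L)\tag{15}$$

*has a solution $z_0$ with invertible Jacobian. The moduli $|u_{2\ell+1}|$ for $\ell\notin I_1$ do not depend on $z$.*

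*Proof.* We use three kinds of tones.

*Resonant tones.* The complex amplitudes $u_{2\ell+1}$, $\ell\in I_1$, are parameters. They equal $M_{1,\ell}$, and we set them to zero at $z_0$.

*Near tones.* We take $u_{2m}=\sqrt{w_m}$ for $|m|\le L$. By Eq. (14), they contribute $-(\Gamma w)_\ell$ to $d_\ell$, where

$$\Gamma_{\ell m}=\frac2{1-4(m-\ell)^2}.$$

The diagonal entries of $\Gamma$ equal 2 and the others are negative. Since $\sum_{j\ne0}2/(4j^2-1)=2$, this finite matrix is strictly diagonally dominant. Its Neumann series shows that $\Gamma^{-1}$ maps positive vectors to positive vectors. Thus $\mathcal W=\Gamma^{-1}[1/2,3/2]^N$ is a compact set of admissible powers $w$.

*Far tones.* Given the frequencies already in use, an order $k\ge2$, and $\rho,\delta>0$, Appendix A constructs a group of new tones. They have fixed moduli and free phases $\alpha_\ell$, $\ell\in I_k$. Adding the group has three effects:

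1. It leaves $M_{j,\ell}$ unchanged for $j<k$ and $\ell\in I_j$.
2. It adds exactly $\rho e^{i\alpha_\ell}$ to $M_{k,\ell}$ for $\ell\in I_k$.
3. It adds $C+e_\ell$ to $d_\ell$ for $|\ell|\le L$, where $C\ge1$ and $|e_\ell|\le\delta$. Neither term depends on the phases.

We proceed through $k=2,\dots,r$ in order. Let $B_{k,\ell}$ be the value of $M_{k,\ell}$ produced by the tones introduced so far, with the resonant amplitudes at zero. Choose $\rho_k>2\sup|B_{k,\ell}|$, where the supremum runs over $\ell\in I_k$, $w\in\mathcal W$ and all earlier phases. Add three groups of order $k$ with $\rho=\rho_k$ and $\delta=1/(6r)$, and freeze the phases of the first at zero. Later groups do not change $M_{k,\ell}$, so

$$M_{k,\ell}=B_{k,\ell}+\rho_k\big(1+e^{i\alpha_{k,\ell}}+e^{i\alpha'_{k,\ell}}\big).\tag{16}$$

All the groups together add $C_{\rm tot}+e_{{\rm tot},\ell}$ to $d_\ell$, with $C_{\rm tot}\ge3$ and $|e_{{\rm tot},\ell}|\le1/2$. Choosing $w=\Gamma^{-1}(1+e_{\rm tot})\in\mathcal W$ gives $d_\ell=C_{\rm tot}-1=:\lambda>0$.

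We then set Eq. (16) to zero successively for $k=2,\dots,r$. The two free unit vectors must add up to a number whose modulus lies in $[1/2,3/2]$. This is possible, and the two vectors are not collinear.

Finally, order the equations as $M_1,d,M_2,\dots,M_r$. Order the parameters as the resonant amplitudes, then $w$, then the phases by increasing $k$. The Jacobian is block triangular with invertible diagonal blocks. ∎

### C. Isolation from the rest of the spectrum

Momenta outside the window could have the same quasi-energy as the window. We remove such coincidences by coupling these momenta in pairs.

Let $F_1$ and $F_2$ be the coefficients of $\eta$ and $\eta^2$ in Eq. (12) at $E=0$. The operator $F_2$ is banded and its entries vanish as $|\ell|\to\infty$, so it is compact. Choose $L'>L$, with $L'-L$ even, so large that:

- all frequencies of $u_z$ satisfy $|n|\le2L'$;
- at $z_0$, the compression of $F_2$ to the tail $|\ell|>L'$ has norm below $\lambda/2$.

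Consider the bonds $(L+1,L+2),(L+3,L+4),\dots,(L'-1,L')$ and their mirror images. For each bond whose resonant frequency is absent from $u_z$, add a tone of amplitude $\beta>0$ at that frequency.

The operator $F_1$ vanishes on the tail. On the shell $L<|\ell|\le L'$, it consists of two tridiagonal matrices of even size with zero diagonal. The determinant of each is, up to sign, the product of the squared moduli on the listed bonds. Hence $F_1$ is invertible on the shell.

Set $E=\lambda\eta^2$. Let $K'$ range over the ball $\mathcal B=\{\|K'-K\|\le1\}$ of Hermitian operators on $\mathcal H_L$, extended by zero to $\mathcal H$. We impose

$$\langle\ell'|F-E|\ell\rangle=\eta^r\langle\ell'|K'|\ell\rangle\tag{17}$$

on all matrix elements appearing in Eq. (15).

Divide the equations on the $k$-th off-diagonal by $\eta^k$, and those on the diagonal by $\eta^2$. Since $r>\max(2L,2)$, the result is analytic in $(z,\eta,\beta,\eta K')$. It reduces to Eq. (15) at $\eta=\beta=0$. The implicit function theorem gives a solution $z(\eta,\beta,K')$ that is continuous in $K'$.

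We fix $\beta>0$ small enough that the bound on $F_2$ persists, and let $\eta\to0$. All estimates below are uniform on $\mathcal B$. The first $r$ terms of Eq. (12) have bandwidth $r$, so Eq. (17) implies

$$(F-E)\,\iota=\eta^r\iota K'+O(\eta^{r+1}).\tag{18}$$

**Approximate Floquet modes.** Define $\Phi=\iota+\eta GV_u\iota$. Both $\Phi-\iota$ and its time derivative are $O(\eta)$ in $L^2$, so $\Phi(0)=\iota+O(\eta)$. By construction and Eq. (18),

$$(\mathbf H-E)\Phi=(F-E)\iota=\eta^r\Phi K'+O(\eta^{r+1}).$$

Duhamel's formula then yields

$$U\Phi(0)=\Phi(0)\,e^{-2\pi i(E+\eta^rK')}+O(\eta^{r+1}).\tag{19}$$

By the spectral theorem, $U$ has at least $N$ eigenvalues within $O(\eta^r)$ of $e^{-2\pi iE}$.

**Absence of other eigenvalues nearby.** The compression of $F-E$ to $\mathcal H_L^\perp$ has a shell block $\eta F_1+O(\eta^2)$, whose inverse is $O(\eta^{-1})$. Its off-diagonal blocks are $O(\eta^2)$. The Schur complement on the tail is therefore $\eta^2(F_2-\lambda)+O(\eta^3)$, whose inverse is $O(\eta^{-2})$. Hence, for some $0<c<\lambda$,

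$$\|(F-E)f\|\ge2c\eta^2\|f\|\qquad(f\perp\mathcal H_L).\tag{20}$$

Suppose that $U$ had more than $N$ quasi-energies within $c\eta^2$ of $E$. A normalized combination $\Psi$ of their orthogonal Floquet modes could then be chosen with $f=\mathbf P\Psi\perp\mathcal H_L$. The vector $\Xi=(\mathbf H-E)\Psi$ has norm at most $c\eta^2$. Projecting this relation with $\mathbf Q$ and $\mathbf P$ gives

$$\mathbf Q\Psi=G(\eta V_uf-\Xi),\qquad(F-E)f=\mathbf P\Xi+\eta\mathbf PV_uG\,\Xi.$$

Thus $\|f\|\to1$ while $\|(F-E)f\|\le c\eta^2(1+O(\eta))$, contradicting Eq. (20).

The spectrum of $U$ is discrete away from 1. It therefore contains a cluster of exactly $N$ eigenvalues, separated from the rest by at least a constant times $\eta^2$.

**Hamiltonian of the cluster.** Let $\Pi$ be the spectral projector on the cluster. Equation (19) and the gap give $(1-\Pi)\Phi(0)=O(\eta^{r-2})=O(\eta)$. Hence

$$J=\Pi\iota\,(\iota^\dagger\Pi\iota)^{-1/2}=\iota+O(\eta)$$

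is an isometry onto the range of $\Pi$. Define a Hermitian operator $\mathcal G(K')$, using the principal logarithm, by

$$J^\dagger UJ=e^{-2\pi i(E+\eta^r\mathcal G(K'))}.\tag{21}$$

Multiplying Eq. (19) by $J^\dagger$ and using $J^\dagger\Phi(0)=1+O(\eta)$ gives $\mathcal G(K')=K'+O(\eta)$.

### D. Exact realization by phase modulation

Fix any $\eta$ small enough that $|\eta u|\le g/2$, $\|J-\iota\|\le\epsilon/2$ and $\|\mathcal G(K')-K'\|\le1/2$ on $\mathcal B$. We also take it small enough that the gap is much larger than $\gamma=2\pi\eta^r$.

Appendix B provides phase controls, continuous in $K'$, whose Floquet operators approximate those above in operator norm, uniformly on $\mathcal B$. For a good enough approximation, the cluster remains isolated and $\|J-\iota\|\le\epsilon$. Equation (21) then defines a continuous map $\widetilde{\mathcal G}$ with $\|\widetilde{\mathcal G}(K')-K'\|\le1$.

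The map $K'\mapsto K+K'-\widetilde{\mathcal G}(K')$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $\widetilde{\mathcal G}(K')=K$ exactly. This proves Theorem 2 with $\theta=2\pi E$. ∎

By Eq. (5), sampling these phases on a fine enough grid also preserves the fixed-point argument. The theorem therefore holds for piecewise constant phases, as used in Ref. [3], with sufficiently many steps.

## V. Conclusion

We have shown that the Talbot time is the shortest period at which a shaken lattice can stabilize every state, and that its multiples are the only periods with this property. Since $T_0$ decreases as $s^{-1/2}$ in deep lattices, the proximity of $T^\star$ to $T_0$ found in Ref. [3] does not extend to all states. At the Talbot period, phase modulation also produces exactly degenerate Floquet subspaces and arbitrary finite Floquet Hamiltonians, up to scale, with no truncation of the dynamics.

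These results concern the ideal model (1). The scale $\gamma$ may be very small and the modulation bandwidth very large, and we have not estimated either. The bound (8) is informative only at strong squeezing. For the case $\xi=0.5$, $s\simeq6$ of Ref. [3], we obtain only $0<T^\star\le2\pi$, which is consistent with the shorter period found there at finite fidelity. The exact value for such states, and the largest gap attainable at finite bandwidth, remain open.

## Appendix A: Pump and probe tones

We construct the groups used in Lemma 1. Generating higher harmonics from fast and strong oscillations is in the spirit of saturation methods in control theory [15].

For a large integer $\omega$, take:

- a pump of frequency $\omega$ and amplitude $a=\omega^{2-1/k}$;
- a compensating tone of frequency $-k\omega$ and amplitude $k^{3/2}a$;
- for each $\ell\in I_k$, a probe of frequency $k(2\ell+k)-(k-1)\omega$ and amplitude $b_\ell$.

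**Resonant sequences.** Consider a sequence of length $j\le k$ in Eq. (13), with $m_1$ pump steps, $m_2$ probe steps and $m_3$ compensating steps. For large $\omega$, the condition $D_j=0$ requires $m_1=(k-1)m_2+km_3$. Therefore $km_2+(k+1)m_3\le j$.

Either the sequence contains no new tone, or $j=k$ and it consists of $k-1$ pump steps and one probe step. In the latter case, $D_k=0$ selects the probe labeled by the initial momentum $\ell$. This proves the first property.

**Multiphoton amplitude.** Put $\Omega=\omega-2\ell$. If the probe acts at step $m$, then

$$D_j=j(\Omega-j)\quad(j<m),\qquad D_j=-(k-j)(\Omega-k-j)\quad(m\le j<k).$$

None of these vanishes for large $\omega$. The contribution to $M_{k,\ell}$ is $a^{k-1}b_\ell\,\sigma_k(\Omega)$, where

$$\sigma_k(\Omega)=\frac1{\prod_{i=1}^{2k-1}(\Omega-i)}\sum_{m=1}^k\frac{(-1)^{k-m}f(m)}{(m-1)!\,(k-m)!},\qquad f(m)=\prod_{i=0}^{k-1}(\Omega-m-i).$$

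The sum equals $\Delta^{k-1}f(1)/(k-1)!$, with $\Delta$ the forward difference in $m$. Differencing the falling factorial gives $\Delta^{k-1}f(1)=(-1)^{k-1}k!\,(\Omega-k)$. Hence

$$\sigma_k(\Omega)=\frac{(-1)^{k-1}\,k\,(\Omega-k)}{\prod_{i=1}^{2k-1}(\Omega-i)}.$$

This is nonzero and of order $\omega^{2-2k}$. Choosing $b_\ell=\rho e^{i\alpha_\ell}/(a^{k-1}\sigma_k)$ proves the second property, with $|b_\ell|=O(\omega^{1-1/k})$.

**Light shifts.** In the window, a tone of large frequency $n$ contributes

$$\frac{2|u_n|^2}{(n-2\ell)^2-1}=2|u_n|^2\big[n^{-2}+4\ell n^{-3}+O(n^{-4})\big]$$

to $d_\ell$. The probes contribute $O(\omega^{-2/k})$. The terms linear in $\ell$ from the pump and the compensating tone cancel. These two tones leave $2(k+1)a^2\omega^{-2}+O(a^2\omega^{-4})$.

The total is a constant $C=2(k+1)\omega^{2-2/k}$ plus $O(\omega^{-2/k})$, independently of the phases. The third property follows for large $\omega$.

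## Appendix B: From relaxed controls to phase controls

Let $v(t)$ be a smooth $2\pi$-periodic control with $|v|\le g/2$, and put $y=-v/g$. On $[0,2\pi]$, define

$$\zeta(t)=\Lambda(t-\pi)^2,\qquad\varphi=\zeta+2\arg\big(1+ye^{-i\zeta}\big).$$

The periodic extension of $\varphi$ is continuous, and it depends continuously on $v$. Moreover,

$$e^{i\varphi}=\frac{e^{i\zeta}+y}{1+\bar ye^{i\zeta}}=y+\sum_{k\ge1}f_k(t)e^{ik\zeta},\qquad f_k=(1-|y|^2)(-\bar y)^{k-1}.$$

The $C^1$ norm of $f_k$ is $O(k2^{-k})$.

Van der Corput's lemma [16] states that if a real phase $\phi$ satisfies $|\phi''|\ge\mu>0$ on $[0,t]$, then

$$\Big|\int_0^tfe^{i\phi}\,dt'\Big|\le C_0\,\mu^{-1/2}\Big(|f(t)|+\int_0^t|f'|\,dt'\Big),$$

with an absolute constant $C_0$. We apply it to $\phi=k\zeta+(2\ell+1)t$, whose second derivative $2k\Lambda$ does not depend on $\ell$.

Summing over $k$ gives $\sup_{\ell,\,t\le2\pi}|A_\ell(t)|=O(\Lambda^{-1/2})$ for the pair $(-ge^{i\varphi},v)$. By Eq. (5), the two Floquet operators differ by $O(\Lambda^{-1/2})$ in operator norm. The estimate is uniform over families of controls bounded in $C^1$, as required in Sec. IV D.
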